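\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\eps}{\varepsilon}
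\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\SL}{SL}

\title{The coherent KLR sheaf and the Elias--Qi conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hase-Liu--Zhou realized the KLR algebra of type $A$ as the affine sections of a coherent sheaf whose global sections are the $\fsl_2$-core. We construct this sheaf in every symmetrizable type and every characteristic, and we show that each of its global sections is split in the KLR algebra. This proves, for all symmetric KLR algebras, the conjecture of Elias--Qi that the core meets the Jacobson radical trivially. We also prove the conjecture for the Hecke category of $S_n$ and for thin and thick categorified $\fsl_2$, which are its remaining cases.
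\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The KLR algebras $R_\alpha$ of Khovanov--Lauda \cite{KL09,KL11} and Rouquier \cite{Rou08} categorify half of a quantum group. In simply laced type, Khovanov--Qi \cite{KQ15} equipped them with a derivation $d$ of degree $2$. Elias--Qi \cite{EQ23} found that $d$ is the raising operator of an action of $\fsl_2$ by derivations. They found such actions on three more categories: the Hecke category $\CH(S_n)$, Lauda's category $\CU(\fsl_2)$ \cite{Lau10}, and its thick version $\dot\CU(\fsl_2)$ \cite{KLMS12}.

Over a field of characteristic zero, each morphism space of these categories has a largest finite-dimensional $\fsl_2$-submodule, called its \emph{core}. The \emph{Elias--Qi conjecture} \cite[Conjecture 1.12]{EQ23} says that the core meets the graded Jacobson radical $\Jac$ trivially, so that it injects into the semisimplification. Elias--Qi proved this for the nil-Hecke algebra \cite[Theorem 1.9]{EQ23}; see also \cite{KMZ26}. They expected the general case to need a new form of Hodge theory.

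Recently Hase-Liu--Zhou \cite{HZ26} gave a geometric source for the action on KLR algebras of type $A$. For $\alpha=\sum_i n_i\alpha_i$ they built a sheaf of algebras $\CE$ on $X=\prod_i\BP^{n_i}$. Its sections over $U=\prod_i\BA^{n_i}$ form $R_\alpha$, and its global sections form the core. They checked the conjecture for $\alpha=2\alpha_1+\alpha_2$ and left it open in general. To our knowledge it has remained open, even in type $A$.

\subsection{Main results}
We first remove the restriction to type $A$ from \cite[Theorem A]{HZ26}. A KLR algebra is \emph{symmetric} if its Cartan matrix $(a_{ij})$ is symmetric and each polynomial $Q_{ij}(x,y)$ is a scalar multiple of $(x-y)^{-a_{ij}}$. This includes all KLR algebras treated in \cite{EQ23}.

\begin{mainthm}[\ref{thm:sheaf}, \ref{prop:stab}, \ref{prop:core}]\label{thm:A}
Let $R_\alpha$ be a KLR algebra of any symmetrizable type over an algebraically closed field. There is a locally free sheaf of algebras $\CE$ on $X$, compatible with the monoidal product, such that $\CE(U)=R_\alpha$. It is the stabilizer of an explicit subsheaf $\CQ$ of an explicit vector bundle $\CP$. If $R_\alpha$ is symmetric, then $\CE$ is $\SL_2$-equivariant, and in characteristic zero $\CE(X)$ is the core.
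\end{mainthm}

Theorem \ref{thm:A} is proved by adapting the arguments of \cite{HZ26}. The main result is the next one.

\begin{mainthm}[\ref{thm:split}]\label{thm:B}
In every type and every characteristic, for each matrix $\phi$ with entries in $\CE(X)$ there is a matrix $\chi$ with entries in $R_\alpha$ such that $\phi\chi\phi=\phi$. In particular
\[\CE(X)\cap\Jac(R_\alpha)=0.\]
Hence the Elias--Qi conjecture holds for every symmetric KLR algebra.
\end{mainthm}

\begin{mainthm}[\ref{thm:hecke}, \ref{thm:lauda}]\label{thm:C}
The Elias--Qi conjecture holds for $\CH(S_n)$, $\CU(\fsl_2)$ and $\dot\CU(\fsl_2)$.
\end{mainthm}

Together, Theorems \ref{thm:B} and \ref{thm:C} settle the conjecture in all the cases for which it was posed. No Hodge theory is used.

\subsection{The motivating example}
Take type $A_2$ and $\alpha=\alpha_1+\alpha_2$. The module $\CE e(12)$ has two components, one for each ordering of the colors. They are line bundles on $\BP^1\times\BP^1$, where the $k$-th coordinate is the dot on the $k$-th strand:
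\[e(12)\CE e(12)=\CO(0,0),\qquad e(21)\CE e(12)=\CO(-1,0).\]
Both are trivial along the \emph{last} coordinate. A global map between modules with this property has a rank at $(p_1,p_2)$ that does not depend on $p_2$. Move $p_2$ away from $p_1$. The crossing is now invertible, so we may exchange the strands, after which $p_1$ is last and can be moved too. Thus the rank at the origin, where the Jacobson radical lives, equals the generic rank.

This rotation of the strands works for every $\alpha$. It shows that the cokernel of a global section is projective over the dots. To prove that it is projective over $R_\alpha$, we compare a crystal-type statistic with the splitting type of a vector bundle along the \emph{first} coordinate.

\subsection{Outline}
Part \ref{part:I} treats KLR algebras. Section \ref{sec:sheaf} constructs $\CE$, Section \ref{sec:modules} studies the modules that are trivial along the last strand, and Section \ref{sec:split} proves Theorem \ref{thm:B}. Part \ref{part:II} proves Theorem \ref{thm:C}.

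\subsection{Future directions}
The proof produces a finite-length abelian category $\sS_\alpha$ of sheaves whose objects are projective over $R_\alpha$. How do its simple objects compare with the canonical basis? We also do not determine the image of the core in the semisimplification, which can be a proper subalgebra \cite{EQ23,HZ26}.

\part{KLR algebras}\label{part:I}

In this Part the field $\kk$ is algebraically closed. The equation $\phi\chi\phi=\phi$ is linear in $\chi$, so the conclusion about the core descends to any field of characteristic zero.

\section{A recollection of KLR}

Let $(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix. The KLR algebra depends on polynomials $Q_{ij}(x,y)=Q_{ji}(y,x)$ for $i\ne j$. As usual these are homogeneous for the KLR grading, and $Q_{ij}$ has degree $-a_{ij}$ in $x$ with a nonzero constant as leading coefficient. The following consequence is what we need.
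\begin{itemize}
\item[(Q)] $Q_{ij}$ is a section of $\CO(-a_{ij},-a_{ji})$ on $\BP^1\times\BP^1$ that vanishes on no line $\{p\}\times\BP^1$ or $\BP^1\times\{p\}$.
\end{itemize}

Fix $\alpha=\sum_in_i\alpha_i$, put $n=\sum_i n_i$, and let $\Seq_\alpha$ be the set of color sequences of weight $\alpha$. The algebra $R_\alpha$ is generated by idempotents $e(\beta)$ for $\beta\in\Seq_\alpha$, dots $x_1,\dots,x_n$, and crossings $\psi_1,\dots,\psi_{n-1}$. Choose a total order on $I$. Then $R_\alpha$ acts on $\bigoplus_\beta\kk[x_1,\dots,x_n]1_\beta$. If $(\beta_r,\beta_{r+1})=(j,i)$, the crossing acts by
\[
\psi_r(f1_\beta)=\begin{cases}
\dfrac{f-s_rf}{x_r-x_{r+1}}\,1_\beta& i=j,\\[2mm]
Q_{ij}(x_r,x_{r+1})\,s_r(f)\,1_{s_r\beta}& i<j,\\
s_r(f)\,1_{s_r\beta}& i>j.
\end{cases}
\]

We use the \emph{basis theorem} \cite[Theorem 3.7, Proposition 3.12]{Rou08}, which holds for arbitrary nonzero $Q_{ij}$, homogeneous or not. It says that this action is faithful and that $R_\alpha$ is free, on either side, over
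\[\Pi=\bigoplus_\beta\kk[x_1,\dots,x_n]e(\beta).\]
A basis is $\{\psi_w\}_{w\in S_n}$, with one reduced word chosen for each $w$. Modulo terms with fewer crossings, we have $\psi_wf=w(f)\psi_w$ for $f\in\Pi$, and $\psi_v\psi_w$ is $\psi_{vw}$ if the lengths add and $0$ otherwise.

In the symmetric case, $\fsl_2$ acts by derivations $d,h,-z$. Here $h$ is the degree, $z(x_k)=1$, $z(\psi_r)=0$, and
\begin{equation}\label{eq:d}
d(x_k)=x_k^2,\qquad
d(\psi_re(\beta))=\begin{cases}-(x_r\psi_r+\psi_rx_{r+1})e(\beta)&\beta_r=\beta_{r+1},\\ -a_{\beta_{r+1}\beta_r}\,x_r\psi_re(\beta)&\beta_r\neq\beta_{r+1}.\end{cases}
\end{equation}
In simply laced type this is the action of \cite{EQ23}.

\section{The spaces and the sheaves}\label{sec:sheaf}

\subsection{The spaces}
We view $X=X_\alpha=\prod_i\Sym^{n_i}\BP^1$ as the space of colored divisors on $\BP^1$. Let $Y=(\BP^1)^n$, and let $\CO_k(a)$ be the pullback of $\CO(a)$ from the $k$-th factor. Each $\beta\in\Seq_\alpha$ gives a finite map $\pi_\beta\colon Y\to X$, which assigns the color $\beta_k$ to the $k$-th point.

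For $g\in\SL_2$ write $gx=(g_{11}x+g_{12})/u(x)$, where $u(x)=u_g(x)=g_{21}x+g_{22}$. Let $U_g\subset X$ be the affine open set of divisors avoiding $g^{-1}\infty$. These sets cover $X$, and $U=U_1$. Away from $g^{-1}\infty$, the function $gx$ is a coordinate on $\BP^1$ and $u$ is a frame of $\CO(1)$.

\subsection{The KLR sheaf}
Put $c_{ii}=1$, $c_{ij}=a_{ij}$ for $i>j$, and $c_{ij}=0$ for $i<j$. Define
\[
\nu_k(\beta)=\sum_{l>k}c_{\beta_k\beta_l},\qquad
\CP_\beta=\bigotimes_k\CO_k(\nu_k(\beta)),\qquad
\CP=\bigoplus_\beta\pi_{\beta*}\CP_\beta .
\]
Then $\CP(U)$ is the polynomial representation. The operator
\[T_g(f1_\beta)=\prod_ku(x_k)^{\nu_k(\beta)}\,f(gx_1,\dots,gx_n)1_\beta\]
identifies it with $\CP(U_g)$.

Define $Q^g_{ij}$ by $Q^g_{ij}(gx,gy)=u(x)^{a_{ij}}u(y)^{a_{ji}}Q_{ij}(x,y)$. This is the same section written in the new chart, so it is a polynomial satisfying (Q). Let $R^g_\alpha\subset\End\CP(U_g)$ be the conjugate by $T_g$ of the KLR algebra with parameters $Q^g$. Its dots are the $gx_k$. Using $gx-gy=(x-y)/(u(x)u(y))$, one finds that its crossings are
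\begin{equation}\label{eq:glue}
\psi_r^ge(\beta)=\begin{cases}
u(x_r)\,\psi_r\,u(x_{r+1})\,e(\beta)&\beta_r=\beta_{r+1},\\
u(x_r)^{a_{\beta_{r+1}\beta_r}}\,\psi_r\,e(\beta)&\beta_r\ne\beta_{r+1}.
\end{cases}
\end{equation}
Indeed, in the first case $\nu_r(\beta)=\nu_{r+1}(\beta)+1$. In the second case, with $(\beta_r,\beta_{r+1})=(j,i)$, the frames contribute $u(x_r)^{c_{ij}}u(x_{r+1})^{-c_{ji}}$, and for $i<j$ the polynomial $Q^g_{ij}$ contributes a further $u(x_r)^{a_{ij}}u(x_{r+1})^{a_{ji}}$. In both cases
\begin{equation}\label{eq:lead}
\psi_r^ge(\beta)=u(x_r)^{a_{\beta_{r+1}\beta_r}}\psi_re(\beta)+(\text{a term without crossings}).
\end{equation}

\begin{theorem}\label{thm:sheaf}
There is a locally free subsheaf of algebras $\CE=\CE_\alpha\subset\mathcal{E}nd(\CP)$ with $\CE(U_g)=R^g_\alpha$ for all $g$. If $c\colon X_\alpha\times X_{\alpha'}\to X_{\alpha+\alpha'}$ is the sum of divisors, then horizontal concatenation defines associative maps $c_*(\CE_\alpha\boxtimes\CE_{\alpha'})\to\CE_{\alpha+\alpha'}$.
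\end{theorem}

\begin{proof}
By \eqref{eq:glue}, the crossings for two charts $g,g'$ differ by powers of $u_g/u_{g'}$ on the strands. These are units over $U_g\cap U_{g'}$, so the two algebras agree there. Local freeness follows from the basis theorem. Formula \eqref{eq:glue} involves only the two strands that cross. Hence concatenation, which is defined on each $c^{-1}(U_g)=U_g\times U_g$, does not depend on $g$.
\end{proof}

Let $\mathsf{Q}_\beta=\prod Q_{\beta_k\beta_l}(x_k,x_l)$, the product being over $k<l$ with $\beta_k<\beta_l$. Let $\CQ=\bigoplus_\beta\pi_{\beta*}\CP_\beta(-\operatorname{div}\mathsf{Q}_\beta)$. The next statement shows that in type $A$ our $\CE$ is the sheaf of \cite{HZ26}. It is not needed later.

\begin{proposition}\label{prop:stab}
We have $\CE=\{\phi\in\mathcal{E}nd(\CP):\phi(\CQ)\subseteq\CQ\}$.
\end{proposition}

\begin{proof}
We use the leading-term argument of \cite[\S9]{HZ26}. All charts are alike, so we work over $U$. The generators of $R_\alpha$ visibly preserve $\CQ(U)$.

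Conversely, let $\phi$ map the $\beta$-component to the $\gamma$-component and preserve $\CQ(U)$. Index the variables by color. Then $\phi=\sum f_w\partial_w$, with $w\in\prod_iS_{n_i}$, polynomials $f_w$, and divided differences $\partial_w$. The operator $\mathsf{Q}_\gamma^{-1}\phi\,\mathsf{Q}_\beta$ preserves polynomials, so it has the same form. For $w$ of maximal length with $f_w\neq0$, this gives $\mathsf{Q}_\gamma\mid f_w\,w(\mathsf{Q}_\beta)$.

By (Q), factors $Q_{ij}$ in different pairs of variables are coprime. So $f_w$ is divisible by the product of those factors of $\mathsf{Q}_\gamma$ that are absent from $w(\mathsf{Q}_\beta)$. This product is the leading coefficient of the reduced diagram from $\beta$ to $\gamma$ that induces $w$. Subtract a polynomial multiple of that diagram and repeat.
\end{proof}

\subsection{The core is global sections}
If $R_\alpha$ is symmetric then $Q^g=Q$, so $\CE$ is $\SL_2$-equivariant. Differentiating \eqref{eq:glue} along $g_t\colon x\mapsto x/(1-tx)$ gives \eqref{eq:d}. Translations and dilations give $z$ and $h$. The following statement completes the proof of Theorem \ref{thm:A}. It comes from \cite[\S13]{HZ26}, and we include a short proof.

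\begin{proposition}\label{prop:core}
Suppose $\operatorname{char}\kk=0$. If $\CF$ is a torsion-free $\SL_2$-equivariant coherent sheaf on $X$, then the core of $\CF(U)$ is $\CF(X)$.
\end{proposition}

\begin{proof}
The space $\CF(X)$ is finite-dimensional and $\fsl_2$-stable. If $\phi$ lies in the core, then $d$ acts nilpotently on $\phi$. So the Taylor series $\sum_m t^md^m(\phi)/m!$ of the rational section $g_t\phi$ is a polynomial in $t$, and $g_t\phi\in\CF(U)$ for every $t$. Thus $\phi$ is regular on all translates of $U$ by the $g_t$, and these cover $X$.
\end{proof}

\section{Modules over the KLR sheaf}\label{sec:modules}

\subsection{Level modules}
If $N$ is a coherent left $\CE_\alpha$-module, the dots make $e(\beta)N$ into a coherent sheaf on $Y$. We denote this sheaf by $N_\beta$.

\begin{definition}
We call $N$ \emph{level} if every $N_\beta$ is pulled back along the projection $(\BP^1)^n\to(\BP^1)^{n-1}$ that forgets the last coordinate. For $\alpha=0$, every finite-dimensional vector space is level.
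\end{definition}

Pullback along this projection $\rho$ is exact and satisfies $R\rho_*\rho^*=\mathrm{id}$. So it is fully faithful, and its image is closed under kernels, cokernels and extensions. Hence level modules form an abelian category that is closed under extensions. The words ``simple'' and ``composition factor'' will always refer to this category.

\begin{lemma}\label{lem:free}
If $N$ is level, then the $N_\beta$ are locally free, all of the same rank. In particular $N$ has finite length, and $\End(N)=\kk$ if $N$ is simple.
\end{lemma}

\begin{proof}
Let $f(\beta,p)$ be the dimension of the fiber of $N_\beta$ at $p\in Y$. It does not depend on $p_n$. We also have
\[f(\beta,p)=f(s_r\beta,s_rp)\qquad\text{if }\beta_r=\beta_{r+1}\text{ or }Q_{\beta_r\beta_{r+1}}(p_r,p_{r+1})\ne0.\]
To see this, choose a chart containing $\pi_\beta(p)$. The usual intertwiner, $1-(x_r-x_{r+1})\psi_r$ in the first case and $\psi_r$ in the second, permutes the dots. Its square is $1$ or $Q_{\beta_r\beta_{r+1}}(x_r,x_{r+1})$, and so is invertible at $p$. This already shows that the generic ranks agree.

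Now fix $(\beta,p)$. Replace $p_n$ by a general point $p_n'$. By (Q), we can then carry the last strand past all the others to the first position without changing $f$. After $n$ such steps we return to $\beta$ and obtain $f(\beta,p)=f(\beta,p')$, where $p'$ is any point of a dense open subset of $Y$. So the fiber dimension is constant and $N_\beta$ is locally free. The rank bounds the length, and $\End(N)$ is finite-dimensional because $X$ is projective.
\end{proof}

\begin{lemma}\label{lem:frob}
Let $0\to K\to M\to N\to0$ be an exact sequence of level modules. If $K(U)$ is projective over $R_\alpha$, then the sequence of sections over $U$ splits.
\end{lemma}

\begin{proof}
This uses the well-known Frobenius property of $R=R_\alpha$. Let $\tau\colon R\to\Pi$ take the left coefficient of $\psi_{w_0}$. Then $\tau(rf)=\tau(r)w_0(f)$ for $f\in\Pi$. Moreover $\tau(\psi_v\psi_w)=\delta_{vw,w_0}$ whenever $\ell(v)+\ell(w)\le\ell(w_0)$. By triangularity, $r\mapsto\tau(-\cdot r)$ is an isomorphism of left $R$-modules $R\cong\Hom_\Pi(R,\Pi)$. Therefore
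\[\Ext^1_R(N(U),R)=\Ext^1_\Pi(N(U),\Pi),\]
which vanishes by Lemma \ref{lem:free}. Since $K(U)$ is a summand of a free module of finite rank, $\Ext^1_R(N(U),K(U))=0$.
\end{proof}

\begin{remark}
A level module need not be projective over $U$. Take $Q_{12}=(x-y)^2$ and $\alpha=\alpha_1+\alpha_2$. Let $N_{12}=N_{21}=\CO(-1,0)$, with the two crossings acting by $\pm(x_1-x_2)s_1$. Both crossings vanish along the diagonal, so $N(U)$ is not projective. Section \ref{sec:split} shows that such modules never occur as subquotients of $\CE$.
\end{remark}

\subsection{Induction and restriction}
Let $\alpha=\alpha_i+\alpha'$. By Theorem \ref{thm:sheaf}, the sheaf $\Res_iN=\bigoplus_{\beta_1=i}e(\beta)N$ is a module over $\CO_{\BP^1}\boxtimes\CE_{\alpha'}$ on $\BP^1\times X_{\alpha'}$. Let $E_iN$ be its fiber at $0\in\BP^1$, so that
\[(E_iN)_{\beta'}=N_{i\beta'}|_{\{0\}\times(\BP^1)^{n-1}}.\]
We set $E_iN=0$ if $n_i=0$. For an $\CE_{\alpha'}$-module $S$, let $F_iS$ be the $\CE_\alpha$-module induced from $\CO_{\BP^1}\boxtimes S$. On each chart this is ordinary KLR induction, with a new strand of color $i$ on the left. Thus
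\begin{equation}\label{eq:adj}
\Hom(F_iS,N)=\Hom(\CO\boxtimes S,\Res_iN).
\end{equation}
Writing $\CE^\beta=\CE e(\beta)$, we have $F_i\CE^{\beta}=\CE^{i\beta}$. Also $(F_iS)(U)$ is projective whenever $S(U)$ is.

\begin{lemma}\label{lem:mackey}
The functors $E_i$ and $F_i$ preserve level modules and are exact on them. In particular every $\CE^\beta$ is level. If $n_i\ge1$, then $E_i$ kills no nonzero level module. For level $S$ there is an exact sequence
\begin{equation}\label{eq:mackey}
0\to S^{\oplus\delta_{ij}}\to E_iF_jS\to F_jE_iS\to0.
\end{equation}
\end{lemma}

\begin{proof}
The claims about $E_i$ follow from Lemma \ref{lem:free}. On each chart, the basis theorem gives
\begin{equation}\label{eq:shuffle}
(F_jS)_\gamma=\bigoplus_{l:\,\gamma_l=j}\psi_{l-1}\cdots\psi_1\otimes(\CO\boxtimes S_{\gamma\setminus l}),
\end{equation}
where $\gamma\setminus l$ is $\gamma$ with its $l$-th letter deleted. So $F_j$ is exact. The partial sums over $l\le l_0$ are stable under the dots, and by \eqref{eq:lead} they do not depend on the chart. Again by \eqref{eq:lead}, the $l$-th subquotient is
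\[\rho_l^*S_{\gamma\setminus l}\otimes\bigotimes_{k<l}\CO_k(a_{\gamma_kj}),\]
where $\rho_l$ forgets the $l$-th coordinate. The twist never involves the last coordinate. The sheaf $\rho_l^*S_{\gamma\setminus l}$ is also pulled back along $\rho_n$: this is clear for $l=n$, and holds for $l<n$ because $S$ is level. Hence $F_jS$ is level.

On each chart we now have the Mackey filtration \cite[\S2.6]{KL09}, which depends only on the basis theorem. Namely, the term $l=1$ of \eqref{eq:shuffle} is a submodule $(\CO\boxtimes S)^{\oplus\delta_{ij}}$ of $\Res_iF_jS$. The quotient is identified with $F_j\Res_iS$ by $r\otimes v\mapsto(1\otimes r)\psi_1\otimes v$, and this map is bijective by \eqref{eq:shuffle}. By \eqref{eq:lead}, a change of chart multiplies this identification by $u(x_1)^{a_{ij}}$. So globally the quotient is $F_j\Res_iS$ twisted by $\CO(a_{ij})$ along $\BP^1$. It is flat over $\BP^1$, and taking fibers at $0$ gives \eqref{eq:mackey}.
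\end{proof}

\subsection{The degree along the first strand}
Fix a color $i$ with $n_i\ge1$, and write $E,F,\Res$ for $E_i,F_i,\Res_i$. Let $q\colon\BP^1\times X_{\alpha'}\to X_{\alpha'}$ be the projection. For a level module $N$ and $a\in\mathbb Z$, put
\[\Gamma_aN=q_*\big(\Res N\otimes\CO_{\BP^1}(-a)\big).\]
By flat base change, $\Gamma_aN$ and the corresponding $R^1q_*$ are level. By Lemma \ref{lem:free} their components are locally free, so their formation commutes with passing to fibers. Hence for \emph{any} $\beta$ beginning with $i$ and \emph{any} $p\in(\BP^1)^{n-1}$,
\begin{equation}\label{eq:fiber}
\Gamma_aN\ne0\iff H^0\big(N_\beta|_{\BP^1\times\{p\}}(-a)\big)\ne0 .
\end{equation}
For $N\neq0$ define
\[\eps(N)=\min\{a:\Gamma_aN=0\}\in\mathbb Z.\]
Thus $\eps(N)-1$ is the largest degree of a line bundle summand of $N_\beta|_{\BP^1\times\{p\}}$.

\begin{lemma}\label{lem:eps}
Let $N\ne0$ be level.
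\begin{enumerate}
\item[(a)] If $0\ne N'\subseteq N$ is level, then $\eps(N')\le\eps(N)$.
\item[(b)] If $n_i\ge2$, then $\eps(N)=\eps(EN)+1$.
\item[(c)] If $S$ is simple and $\Hom(FS,N)\ne0$, then $\eps(N)\ge1$ and $S$ is a composition factor of $EN$.
\item[(d)] If $\eps(N)=m\ge1$, then there is a simple $S\subseteq EN$ with $\dim\Hom(FS,N)\ge m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\Gamma_a$ is left exact.

For (b), take $\beta$ beginning with $ii$. On the chart $U_g$ the involution $\sigma^g=1-(gx_1-gx_2)\psi^g_1$ acts on $N_\beta$ and exchanges the first two dots. Since $\nu_1(\beta)=\nu_2(\beta)+1$, we have $\sigma^g=u(x_1)\,\sigma^1\,u(x_1)^{-1}$. Therefore the maps $v\otimes u(x_1)^{-1}\mapsto\sigma^gv\otimes u(x_1)^{-1}$ glue. They show that $N_\beta\otimes\CO_1(-1)$ is isomorphic to its pullback under the exchange of the first two coordinates. In particular, for $p\in(\BP^1)^{n-2}$,
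\[N_\beta|_{\BP^1\times\{0\}\times\{p\}}(-1)\cong N_\beta|_{\{0\}\times\BP^1\times\{p\}}.\]
Now apply \eqref{eq:fiber} to $N$ and to $EN$.

Evaluation at $0$ gives exact sequences $0\to\Gamma_{a+1}N\to\Gamma_aN\to EN$. So $\Gamma_0N$ has a finite filtration whose subquotients embed in $EN$. By \eqref{eq:adj} we have $\Hom(FS,N)=\Hom(S,\Gamma_0N)$, and (c) follows.

In (d), the nonzero module $\Gamma_{m-1}N$ embeds in $EN$. Choose a simple submodule $S$ of it. We get a nonzero map $\CO(m-1)\boxtimes S\to\Res N$. Its composite with any nonzero section of $\CO(m-1)$ is nonzero, because $\Res N$ is torsion-free. These sections form an $m$-dimensional space, so \eqref{eq:adj} gives the bound.
\end{proof}

\section{The core is split}\label{sec:split}

Let $\sS_\alpha$ be the category of level modules each of whose composition factors occurs in some $\CE^\beta$. The aim of this section is the following statement.

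\begin{theorem}\label{thm:proj}
If $N\in\sS_\alpha$, then $N(U)$ is a projective $R_\alpha$-module.
\end{theorem}

Let us first deduce Theorem \ref{thm:B} from it.

\begin{theorem}\label{thm:split}
For every matrix $\phi$ over $\CE(X)$ there is a matrix $\chi$ over $R_\alpha$ with $\phi\chi\phi=\phi$. In particular $\CE(X)\cap\Jac(R_\alpha)=0$.
\end{theorem}

\begin{proof}
Right multiplication by $\phi$ is a map $\CE^{\oplus a}\to\CE^{\oplus b}$ in $\sS_\alpha$, so its cokernel lies in $\sS_\alpha$. By Theorem \ref{thm:proj}, the map $R_\alpha^{\oplus a}\to R_\alpha^{\oplus b}$ has projective cokernel. Its image is then a projective summand, and its kernel is a summand too. This gives $\chi$.

If $\phi\in\Jac(R_\alpha)$, then $\phi\chi$ is an idempotent in the graded Jacobson radical. The powers of that radical intersect in zero. So $\phi\chi=0$, and hence $\phi=0$.
\end{proof}

The proof of Theorem \ref{thm:proj} is patterned on the induction used for canonical bases in \cite{Lus91} and for simple KLR modules in \cite[\S3.2]{KL09}. The new ingredient is Lemma \ref{lem:eps}.

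Fix a color $i$. Let $\sS^{\ge m}$ consist of the level modules each of whose composition factors occurs in some $\CE^\beta$ with $\beta$ beginning with $i^m$. We read $\sS^{\ge m}=\sS$ for $m\le0$. In weight $\alpha$ we have $\sS^{\ge m}=0$ for $m>n_i$. For simple $N\in\sS$, let $t(N)\geq 0$ be the largest $m$ with $N\in\sS^{\ge m}$.

By \eqref{eq:mackey}, the module $E\CE^\beta$ is filtered by the $\CE^{\beta\setminus l}$ with $\beta_l=i$. Since $E$ and $F$ are exact,
\begin{equation}\label{eq:EF}
F\sS^{\ge m}\subseteq\sS^{\ge m+1},\qquad E\sS^{\ge m}\subseteq\sS^{\ge m-1}.
\end{equation}
We write $M\equiv_mM'$ if every simple $S$ with $t(S)<m$ has the same multiplicity in $M$ as in $M'$.

\begin{proposition}\label{prop:crystal}
Let $n_i\ge1$, and let $N\in\sS_\alpha$ be simple.
\begin{enumerate}
\item[(1)] We have $t(N)=\max(\eps(N),0)$.
\item[(2)] Suppose $m=t(N)\ge1$. Then there is a simple $S\in\sS_{\alpha-\alpha_i}$ with $t(S)=m-1$ and $EN\equiv_mS$, together with an exact sequence
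\[0\to K\to FS\to N^{\oplus m}\to0,\qquad K\in\sS^{\ge m+1}.\]
\end{enumerate}
\end{proposition}

\begin{proof}
We induct on $n_i$, using the statement in weight $\alpha-\alpha_i$ when $n_i\geq2$.

\smallskip
\emph{Claim 1. If $S\in\sS_{\alpha-\alpha_i}$ is simple and $t(S)=m-1$, then $EFS\equiv_mS^{\oplus m}$.}

By \eqref{eq:mackey} it suffices to show $FES\equiv_mS^{\oplus(m-1)}$. For $m=1$ this holds because $FES\in\sS^{\ge1}$. For $m\ge2$, part (2) for $S$ gives a simple $S'$ with $ES\equiv_{m-1}S'$ and $FS'\equiv_mS^{\oplus(m-1)}$. By \eqref{eq:EF} we get $FES\equiv_mFS'$, as required.

\smallskip
\emph{Claim 2. If $N\in\sS_\alpha$ is simple and $EN\in\sS^{\ge m}$ with $m\ge1$, then $\eps(N)\ge m+1$.}

Since $EN\ne0$, we must have $n_i\ge2$. A simple submodule of $EN$ has $\eps\ge m$, by part (1) in weight $\alpha-\alpha_i$. Now apply Lemma \ref{lem:eps}(a) and (b).

\smallskip
\emph{Claim 3. If $N\in\sS_\alpha$ is simple and $t(N)\ge1$, then $\eps(N)\ge t(N)$.}

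For $t(N)\ge2$ this follows from \eqref{eq:EF} and Claim 2. Let $t(N)=1$. Then $N$ is a composition factor of $FS$ for some simple $S\in\sS$, and $t(S)=0$ by \eqref{eq:EF}. By Claim 1 we have $EFS\equiv_1S$.

If $S$ does not occur in $EN$, then $EN\in\sS^{\ge1}$ and Claim 2 applies. Otherwise $N$ is the only composition factor of $FS$ whose image under $E$ contains $S$, because $S$ occurs just once in $EFS$. By Lemma \ref{lem:eps}(c), every simple quotient of $FS$ has this property. So $N$ is a quotient of $FS$, and the same lemma gives $\eps(N)\ge1$.

\smallskip
We now prove the proposition. If $\eps(N)\le0$, then $t(N)=0$ by Claim 3. So let $\eps(N)=m\ge1$, and choose $S\subseteq EN$ as in Lemma \ref{lem:eps}(d). Then $S\in\sS$ by \eqref{eq:EF}. Since $\End(N)=\kk$, there is a surjection $FS\to N^{\oplus m}$. Let $K$ be its kernel. Using Claim 3, then \eqref{eq:EF}, then Claim 1, we obtain
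\[m\ \ge\ t(N)\ \ge\ t(S)+1\ =\ [EFS:S]\ =\ m\,[EN:S]+[EK:S]\ \ge\ m .\]
So equality holds throughout. This proves (1), and it gives $t(S)=m-1$, $[EN:S]=1$ and $[EK:S]=0$.

Claim 1 now yields $EN\equiv_mS$ and $EK\in\sS^{\ge m}$. By Claim 2, every composition factor of $K$ has $\eps\ge m+1$. By (1), which is now known in weight $\alpha$, we conclude that $K\in\sS^{\ge m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
Extensions of projective modules are projective, so it is enough to treat simple $N$. We induct on $n$, the case $n=0$ being trivial.

Fix $i$. We show by descending induction on $m\ge1$ that the theorem holds when $t(N)=m$. Take the exact sequence of Proposition \ref{prop:crystal}(2). The module $(FS)(U)$ is projective by the induction on $n$, and $K(U)$ is projective by the induction on $m$. By Lemma \ref{lem:frob} the sequence splits over $U$. So $N(U)$ is projective.

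Finally, a simple $N\in\sS_\alpha$ occurs in some $\CE^\beta$, and so has $t(N)\ge1$ for the color $i=\beta_1$.
\end{proof}

\part{The remaining categories}\label{part:II}

From now on $\operatorname{char}\kk=0$. Extending scalars, we again assume that $\kk$ is algebraically closed.

\section{The Hecke category}

Let $W=S_n$ and $\Pol=\kk[x_1,\dots,x_n]$, and let $B_i=\Pol\otimes_{\Pol^{s_i}}\Pol$ with its usual grading shift. The category $\CH(S_n)$ is equivalent to the category of Bott--Samelson bimodules $B_{i_1}\otimes\cdots\otimes B_{i_l}$ \cite{EK10,EW16}.

\begin{theorem}\label{thm:hecke}
Every homogeneous morphism in the core of $\CH(S_n)$ is, as a map of Soergel bimodules, the direct sum of an isomorphism and a zero map. In particular the core meets the radical trivially.
\end{theorem}

\subsection{The sheaves}
Let $Y=(\BP^1)^n$. For $v\in W$ let $Y_v\subset Y\times Y$ be the graph of $p\mapsto(p_{v(1)},\dots,p_{v(n)})$. We identify it with $Y$ by the first projection. Put
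\[\CB_i=\CO_{Y\times_{Y/s_i}Y}\otimes\mathrm{pr}_2^*\CO_i(1).\]
A convolution $\CB=\CB_{i_1}\star\cdots\star\CB_{i_l}$ is an $\SL_2$-equivariant sheaf supported on $\bigcup_vY_v$. It is locally free over the first factor, and its sections over $\BA^n$ form the corresponding Bott--Samelson bimodule. The operator $d$ acts by $d(x_k)=x_k^2$ and by $d(1\otimes1)=-1\otimes x_i$ on $B_i$. Actions of this kind on bimodules go back to \cite{KR16}.

The induced derivation on morphisms multiplies the dots $B_i\to\Pol$ and $\Pol\to B_i$ by $x_i$ and $x_{i+1}$ respectively. It inserts $-x_i$ between the legs of the split, and $-x_{i+1}$ between the legs of the merge. These are the values of the Elias--Qi derivation \cite{EQ20,EQ23}, up to the symmetry $x_k\leftrightarrow x_{n+1-k}$ that exchanges their two conventions.

These values determine the derivation. Indeed, let $\delta$ be the difference of two monoidal derivations of degree $2$ that agree on polynomials, dots and trivalent vertices. Let $\xi$ be a $2m$-valent vertex, with $m=2,3$. Capping any output of $\xi$ with a dot gives a combination of diagrams killed by $\delta$. So the image of $\delta(\xi)$ is supported on the graph of the longest element of the dihedral subgroup. A nonzero map of this kind has degree at least $2m>2$, and therefore $\delta(\xi)=0$.

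Apply Proposition \ref{prop:core} to $\mathrm{pr}_{1*}\mathcal{H}om(\CB,\CB')$ on $Y$. It shows that every morphism in the core extends to a map of sheaves $\CB\to\CB'$.

\subsection{Twisted support filtrations}
Fix $\sigma\in W$, and write $v\le_\sigma w$ if $\sigma v\le\sigma w$ in the Bruhat order. Refine $\le_\sigma$ to a total order $\preceq$. Let $\CB_{\succeq v}$ be the subsheaf of sections supported on the graphs $Y_w$ with $w\succeq v$, and define $\CB_{\succ v}$ likewise. Put
\[\CL_{\sigma,v}(\CB)=\CB_{\succeq v}/\CB_{\succ v}.\]
This is a sheaf on $Y_v=Y$, which we regard as a lattice in the generic stalk of $\CB$ along $Y_v$. Over $\BA^n$ these are Soergel's support filtrations, twisted by $\sigma$, and the induction below follows \cite[\S5]{Soe07}. What we add is the behavior at infinity.

\begin{lemma}\label{lem:twisted}
The sheaf $\CL_{\sigma,v}(\CB)$ is locally free and independent of $\preceq$. It is pulled back along the projection that forgets the coordinate $j=\sigma^{-1}(n)$.
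\end{lemma}

\begin{proof}
Suppose that all the $\CL_{\sigma,v}(\CB)$ are locally free for one refinement. Any other refinement is reached by exchanging consecutive incomparable elements $v,w$. For such a pair $vw^{-1}$ is not a transposition, so $Y_v$ and $Y_w$ meet in codimension at least two. The subquotient on $Y_v\cup Y_w$ is locally free over $Y$, and it is a direct sum away from this intersection. By Hartogs' theorem it is a direct sum everywhere. So the exchange does not alter the lattices.

We now induct on the length of the word, the empty word being clear. To treat $\CB\star\CB_i$, choose $\preceq$ so that each coset $\{v,vs_i\}$ is consecutive. This is possible because $W\to W/\langle s_i\rangle$ preserves the Bruhat order.

Let $v\prec vs_i$ and $M=\CB_{\succeq v}/\CB_{\succ vs_i}$. By induction $M$ is a vector bundle on $Y$, pulled back along the projection that forgets $j$. Convolution with $\CB_i$ is exact and preserves supports that are unions of cosets. So the corresponding subquotient of $\CB\star\CB_i$ is $M\star\CB_i$. The two graphs $Y_v$ and $Y_{vs_i}$ have the same image in $Y\times Y/s_i$, and therefore
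\[M\star\CB_i=\mathrm{pr}_1^*M\otimes\CO_{Y_v\cup Y_{vs_i}}\otimes\mathrm{pr}_2^*\CO_i(1).\]
The kernel of $\CO_{Y_v\cup Y_{vs_i}}\to\CO_{Y_v}$ is the line bundle $\CO_{v(i)}(-1)\otimes\CO_{v(i+1)}(-1)$ on $Y_{vs_i}$. The last tensor factor restricts to $\CO_{v(i)}(1)$ on $Y_v$ and to $\CO_{v(i+1)}(1)$ on $Y_{vs_i}$. Hence
\[\CL_{\sigma,v}(\CB\star\CB_i)=M\otimes\CO_{v(i)}(1),\qquad \CL_{\sigma,vs_i}(\CB\star\CB_i)=M\otimes\CO_{v(i)}(-1).\]
Finally, $v\prec vs_i$ means $\sigma v(i)<\sigma v(i+1)$. So $v(i)\neq j$.
\end{proof}

\begin{lemma}\label{lem:rank}
For every map $\phi\colon\CB\to\CB'$ and all $\sigma,v$, the map of vector bundles $\CL_{\sigma,v}(\phi)$ has constant rank on $Y$.
\end{lemma}

\begin{proof}
Think of $\sigma$ as a ranking of the coordinates, and let $j=\sigma^{-1}(n)$. Let $\sigma'$ be obtained from $\sigma$ by moving $j$ from the top of the ranking to the bottom. We claim that $\CL_{\sigma,v}=\CL_{\sigma',v}$ on the open set where $p_j$ differs from all other coordinates.

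Both lattices are locally free, so it suffices to compare them in codimension one. Away from the diagonals the graphs are disjoint, and the lattices agree. At the generic point of the diagonal $p_a=p_b$, the graph $Y_v$ meets only $Y_{tv}$, where $t=(a\,b)$. There the lattice depends only on whether $\sigma v<\sigma tv$. For fixed $v$, this depends only on whether $\sigma(a)<\sigma(b)$. The answer is the same for $\sigma'$ when $a,b\ne j$, which proves the claim.

By Lemma \ref{lem:twisted}, the rank of $\CL_{\sigma,v}(\phi)$ at $p$ does not depend on $p_j$. Move $p_j$ to a general point, and then replace $\sigma$ by $\sigma'$. After $n$ such steps we are back at $\sigma$, with $p$ replaced by a general point of $Y$.
\end{proof}

\subsection{The core is split}
For a Soergel bimodule $B$, let $B^v$ be its stalk at $v$, that is, its image in the generic stalk along $Y_v$. For a lower set $\Omega$ in the Bruhat order, let $B_\Omega$ be the submodule supported on $\Omega$. Put $B^{[v]}=B_{\le v}/B_{<v}\subseteq B^v$. Then $B^v$ and $B^{[v]}$ are the sections over $\BA^n$ of $\CL_{v^{-1},v}$ and $\CL_{w_0,v}$ respectively. By Lemma \ref{lem:twisted}, $B^{[v]}$ is the image of $B_\Omega$ in $B^v$ for any lower set $\Omega$ in which $v$ is maximal.

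We need one consequence of Soergel's Hom formula \cite[Theorem 5.15]{Soe07}. For a Soergel bimodule $C$, that formula shows that the graded dimension of $\Hom(C,-)$ is additive along the filtration of $B$ by lower sets. Hence every map $C\to B_{\le v}/B_{<v}$ lifts to $B_{\le v}$. Let $B_{\underline v}$ be the Bott--Samelson bimodule of a reduced word for $v$. It is supported on $\{w\le v\}$, and its stalk at $v$ is free of rank one. We obtain two facts:
\begin{itemize}
\item every element of $B^{[v]}$ is the image of the generator of that stalk under some map $B_{\underline v}\to B$;
\item every $\Pol$-linear form on $B^v$ is induced by some map $B\to B_{\underline v}$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:hecke}]
By the Krull--Schmidt property, a homogeneous morphism in the core is the direct sum of an isomorphism and a map $\phi\colon B\to C$ lying in the radical. By Lemma \ref{lem:rank}, the maps induced by $\phi$ on $B^v$ and on $B^{[v]}$ have the same rank at the origin as they have generically.

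Suppose $\phi\ne0$. Let $v$ be maximal such that this rank $r$ is positive. Then $\phi(B)$ is supported on the lower set $\{w:w\not>v\}$. So the map on stalks at $v$ lands in $C^{[v]}$, and we have maps of free $\Pol$-modules
\[B^{[v]}\xrightarrow{\ a\ }B^v\xrightarrow{\ b\ }C^{[v]}\xrightarrow{\ c\ }C^v,\]
where $a$ and $c$ are the inclusions. At the origin, $ba$ and $cb$ have rank $r$, while $b$ has rank at most $r$. So $ba$ and $b$ have the same image there, and $cba$ has rank $r>0$.

By the two facts above, there are homogeneous maps $f\colon B_{\underline v}\to B$ and $f'\colon C\to B_{\underline v}$ such that $f'\phi f$ acts on the stalk at $v$ by a nonzero scalar. But $f'\phi f$ is then a degree zero endomorphism in the radical, so it is nilpotent. This contradiction shows that $\phi=0$.
\end{proof}

\section{Categorified $\fsl_2$}

\begin{theorem}\label{thm:lauda}
In $\CU(\fsl_2)$ and $\dot\CU(\fsl_2)$, the core of each $2$-morphism space meets the radical trivially.
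\end{theorem}

In this case the indecomposables are known, and the proof combines existing results with a hard Lefschetz argument. The use of filtrations together with positivity is the strategy of \cite{EQ16a,EQ16b}. It suffices to treat $\dot\CU$, which contains $\CU$. In this section $E$ and $F$ denote its generating $1$-morphisms.

Call a finite-dimensional graded $\kk[d]$-module $V$ \emph{Lefschetz} if $d^m\colon V_{-m}\to V_m$ is bijective for all $m\ge0$. Equivalently, $V$ is the restriction of an $\fsl_2$-module. This property is preserved by duals, tensor products and summands. If it holds for two terms of a short exact sequence, then it holds for the third. For a $1$-morphism $A$, we write $A\otimes V$ for the corresponding sum of shifts of $A$, with $d$ acting by the Leibniz rule. We use three known facts.

\begin{itemize}
\item[(U1)] Up to shift, the indecomposables are the $E^{(a)}F^{(b)}1_\lambda$ with $\lambda\le b-a$ and the $F^{(b)}E^{(a)}1_\lambda$ with $\lambda\ge b-a$. Choose representatives $P_\mu$ of their isomorphism classes. Then $\Hom^s(P_\mu,P_\nu)$ vanishes for $s<0$, and it equals $\delta_{\mu\nu}\kk$ for $s=0$ \cite[\S9]{Lau10}.
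\item[(U2)] There are isomorphisms $E^a\cong E^{(a)}\otimes V_a$ and $F^a\cong F^{(a)}\otimes V_a$ commuting with $d$, where $V_a$ is a Lefschetz module of dimension $a!$. This is the identification of the core of the nil-Hecke algebra with $\End(V_a)$ \cite[Theorem 1.9]{EQ23}, applied to the idempotents that define the thick strands \cite{EQ16b}.
\item[(U3)] For each $\lambda$ there is a split exact sequence of degree zero maps commuting with $d$ whose terms, in some order, are $EF1_\lambda$, $FE1_\lambda$ and $1_\lambda\otimes V$. Here $V$ is Lefschetz of dimension $|\lambda|$. This is the fantastic filtration of \cite[\S5.2]{EQ16a}. The copies of $1_\lambda$ correspond to cups or caps with $c=0,\dots,|\lambda|-1$ dots, and $d$ adds a dot with coefficient $c+1-|\lambda|$.
\end{itemize}

For each $1$-morphism $A$, choose a decomposition $\theta_A\colon\bigoplus_\mu P_\mu\otimes V_\mu(A)\cong A$ of degree zero, where the $V_\mu(A)$ are graded vector spaces. Then
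\begin{equation}\label{eq:sdecomp}
\Hom(A,A')=\bigoplus_{s\ge0}\ \bigoplus_{\mu,\nu}\Hom^s(P_\mu,P_\nu)\otimes\Hom_\kk\big(V_\mu(A),V_\nu(A')\big).
\end{equation}
By (U1), the radical is the part with $s\ge1$, and composition adds the values of $s$. In this description $d$ acts by
\[\phi\mapsto d_0\phi+\rho_{A'}\phi-\phi\rho_A,\qquad \rho_A=\theta_A^{-1}d(\theta_A),\]
where $d_0$ acts on the first tensor factor and raises $s$ by $2$. So $d$ preserves the decreasing filtration by $s$, and in particular it preserves the radical. The $s=0$ component of $\rho_A$ is the operator induced by $d$ on $V_\mu(A)=\Hom(P_\mu,A)/\Jac$. On the associated graded of \eqref{eq:sdecomp}, $d$ acts only through these operators.

\begin{lemma}\label{lem:lef}
All the modules $V_\mu(A)$ are Lefschetz.
\end{lemma}

\begin{proof}
Say that $A$ is Lefschetz if all $V_\mu(A)$ are. We first treat words in $E$ and $F$, by induction on their length.

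Let a word have $a$ letters $E$ and $b$ letters $F$. By (U3) and the inductive hypothesis, exchanging an adjacent $E$ and $F$ does not affect whether it is Lefschetz. So we may replace it by $E^aF^b1_\lambda$ if $\lambda\le b-a$, and by $F^bE^a1_\lambda$ otherwise. By (U1) and (U2) this is $P_\mu\otimes V_a\otimes V_b$ for some $\mu$, which is Lefschetz.

If $A$ is a word in thick strands, then by (U2) the word $A\otimes V$ is thin for some nonzero Lefschetz module $V$. The module $V_\mu(A)$ is a summand of $V_\mu(A)\otimes V\otimes V^*$, so it is Lefschetz too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lauda}]
The intersection of the core of $\Hom(A,A')$ with the radical is graded and $d$-stable. Suppose it is nonzero. Then it contains a highest weight vector $\phi$ of the core, of some degree $m\ge0$. Write $\phi=d^m\chi$ with $\chi$ of degree $-m$, so that $d^{m+1}\chi=0$.

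Let $\chi_s$ be the nonzero component of $\chi$ in \eqref{eq:sdecomp} with $s$ smallest. Its second tensor factor has degree $-m-s$. By Lemma \ref{lem:lef}, $d^{m+s}\chi_s\ne0$ in the associated graded. If $s=0$, this contradicts $d^m\chi\in\Jac$. If $s\ge1$, it contradicts $d^{m+1}\chi=0$.
\end{proof}

\end{document}
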